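\documentclass[a4paper, 12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Argcosh}{Argcosh}
\DeclareMathOperator{\Argsinh}{Argsinh}

\def\half{\frac{1}{2}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Uc{{\mathcal U}}
\def\slfrak{{\mathfrak{sl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quantum $SL_2$, curvature and Pitman's theorem]
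      {Quantum $SL_2$, curvature and Pitman's 2M-X theorem: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pitman's transform arises from Biane's quantum walk on $\Uc_q(\slfrak_2)$ as $q \to 0$, and from the Bougerol--Jeulin process on hyperbolic space as the curvature blows up. Chapon and Chhaibi placed both processes in one family, indexed by a curvature $r$ and a Planck constant $\hbar$. They proved a diagram of seven limit theorems, and showed that the law of the radial part does not depend on $r$.

We give an elementary proof of their whole theorem by conditioning on the diagonal coordinate, in the quantum case as well as in the classical one. The semi-classical limit becomes a count of pairings. The law of the radial part is constant because its moments vary continuously in a discrete set. Both infinite curvature limits follow from one upper bound and one second moment, with an error estimate which is uniform as $\hbar \to 0$. Non-commutative martingale inequalities, tensor product decompositions and crystals are not needed.
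\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Notation}

Our random variables are either matrices, with $\tau$ the normalized trace and $\dagger$ the adjoint, or classical variables with all moments finite, with $\tau = \E$ and $\dagger$ the complex conjugation. In both cases $\|a\|_p := \tau\big( (a^\dagger a)^{p/2} \big)^{1/p}$. A family \emph{converges in moments} if $\tau$ converges on every finite product of its members and their adjoints. For processes the factors may be taken at different times, and a $2 \times 2$ matrix of variables stands for its entries.

We write $f \ll g$ for $f = \Oc(g)$, and $y_+ := \max(y,0)$. For a path $\gamma$, we set
$$ |\gamma|_T := \sup_{0 \leq t \leq T} |\gamma_t| \ , \qquad
   (\Pc \gamma)_t := \gamma_t - 2 \inf_{0 \leq s \leq t} \gamma_s \ . $$
The labels (A1)--(A4) refer to four textbook results stated in Appendix \ref{appendix:tools}.

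\section{Statement of the problem}

We first recall the results which the theorem of Chapon and Chhaibi brings together, and then describe its existing proof. All of them go back to the following fact.

\begin{thm}[Pitman \cite{P75}]
\label{thm:Pitman}
If $X$ is a standard Brownian motion, then $\Pc X$ is distributed as the norm of a Brownian motion in $\R^3$, that is, as a Bessel 3 process. If $X$ is a simple random walk, then $\Pc X$ is the Markov chain on $\N$ which moves from $\lambda$ to $\lambda \pm 1$ with probability $\frac{\lambda + 1 \pm 1}{2(\lambda+1)}$.
\end{thm}

No result quoted in this section, Theorem \ref{thm:Pitman} included, is used in our proofs.

\subsection{Bougerol and Jeulin's process}
Bougerol and Jeulin \cite{BJ02} interpolate between the two descriptions of the Bessel 3 process. For $SL_2(\C)$, they use a Brownian motion $(X,Y,Z)$ in $\R^3$ and a parameter $r>0$ to drive a process on the hyperbolic space $SL_2(\C)/SU_2$. Its suitably normalized distance to the origin has the same law for every $r$. This distance tends to $\sqrt{X^2+Y^2+Z^2}$ as $r \to 0$ and to $\Pc X$ as $r \to \infty$.

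\subsection{Biane's quantum walks}
Sums of independent Pauli matrices form a three-dimensional walk with non-commuting coordinates, whose scaling limit is Brownian motion in $\R^3$ (see \cite{B91, B06}). The Casimir operator provides its radial part. Biane \cite{B06, B09} deformed this walk with the quantum group $\Uc_q(\slfrak_2)$, computed the transition probabilities, and found Pitman's transform at $q=0$, where representations degenerate to crystals.

Moments of sums of independent non-commuting variables are governed by pair partitions, as shown by Giri and von Waldenfels \cite{GW78}. A $q$-analogue, in a scaling different from ours, is studied by Lenczewski \cite{L93}. Kuperberg \cite{K05} discusses the passage from moments to spectral measures. He notes that the method of moments handles positive quadratic forms in Gaussian variables, but not variables with much heavier tails.

\subsection{Chapon and Chhaibi's unification}
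In \cite{CC21}, the Bougerol--Jeulin process is identified as the limit $\hbar \to 0$ of a walk on a two-parameter quantum group $\Uc_q^\hbar(\slfrak_2)$, $q = e^{-r}$. This completes the diagram \eqref{eq:diagram} below. The proof in \cite[Section 5]{CC21}, which is the only one we know of, has the following ingredients.
\begin{itemize}
\item The flat semi-classical limit and the quantum limit $r \to \infty$ are quoted from Biane.
\item The classical limit $r \to \infty$ is obtained by Laplace's method.
\item The law of the radial part is computed by decomposing tensor products into irreducible representations.
\item For the curved semi-classical limit, the walk is written as a non-commutative stochastic integral and compared with Riemann sums. The error is controlled by the Burkholder--Gundy inequalities of Pisier and Xu \cite{PX97}.
\end{itemize}
The radial part is then recovered by applying $\Argcosh$ to the Casimir operator. This step calls for an argument, since the limit of that operator has tails of log-normal type and the method of moments does not apply to it.

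\begin{question}
\label{question:main}
Can the entire diagram, radial parts included, be derived directly from the definition of the walk, using only linear algebra and classical probability?
\end{question}

\section{Statement of the main result}

The answer is positive. We begin by writing the objects of \cite{CC21} in a form which covers $\hbar>0$ and $\hbar=0$, as well as $r>0$ and $r=0$.

\subsection{Definitions}
For $r, \hbar \in [0,\infty)$ and $y \in \R$, let
$$ \kappa := \frac{\sinh(r\hbar)}{r\hbar} \ , \qquad
   \psi_r(y) := \frac{2\left( \cosh(ry) - 1 \right)}{r^2} \ . $$
Such quotients are always extended by continuity, so that $\kappa = 1$ if $r \hbar = 0$, and $\psi_0(y) = y^2$. We have $\kappa \leq e^{r\hbar}$ and $\psi_r(y) \geq y^2$. The inverse of $\psi_r : \R_+ \to \R_+$ is $\psi_r^{-1}(y) = \frac{2}{r} \Argsinh\left( \half r \sqrt{y} \right)$, a continuous function of $(r,y) \in \R_+^2$.

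\subsubsection{The quantum walk}
Let $\hbar>0$. The algebra $\Uc_q^\hbar(\slfrak_2)$ has generators $H = H^\dagger$, $F$ and $E = F^\dagger$, with relations
\begin{align}
\label{eq:relations}
 [H,E] = 2 \hbar E \ , \qquad [H,F] = -2\hbar F \ , \qquad [E,F] = \hbar \, \frac{\sinh(rH)}{r} \ .
\end{align}
Its coproduct is the morphism of involutive algebras given by
\begin{align}
\label{eq:coproduct}
 \Delta_r H = H \otimes 1 + 1 \otimes H \ , \qquad
 \Delta_r F = F \otimes e^{\half rH} + e^{-\half rH} \otimes F \ .
\end{align}
Its standard representation $\rho$ acts on the orthonormal basis $(e_+, e_-)$ of $\C^2$ by
\begin{align}
\label{eq:rho}
 H e_\pm = \pm \hbar \, e_\pm \ , \qquad F e_+ = \hbar \sqrt{\kappa} \, e_- \ , \qquad F e_- = 0 \ .
\end{align}
Let $M_0$ be the representation on $\C$ in which $H$, $E$, $F$ vanish, and let $M_n := (M_{n-1} \otimes \rho) \circ \Delta_r$. This is a representation on $(\C^2)^{\otimes n}$. We compare different values of $n$ by identifying $a$ with $a \otimes 1$. The state in \cite{CC21} is the product of the normalized traces of $\rho$, so all moments can be computed with these matrices. The walk is
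$$ X_t^\hbar := M_{\lfloor t/\hbar^2 \rfloor}(H) \ , \qquad
   B_t^{r,\hbar} := 2 M_{\lfloor t/\hbar^2 \rfloor}(F) \ . $$

\subsubsection{The classical process}
For $\hbar=0$, take a standard Brownian motion $(X,Y,Z)$ in $\R^3$ and set
$$ X_t^0 := X_t \ , \qquad
   B_t^{r,0} := e^{\half r X_t} \int_0^t e^{-r X_u} \, d(Y_u + i Z_u) \ . $$

\subsubsection{Matrices and radial parts}
Now let $\hbar \geq 0$. We omit superscripts when the parameters are clear from the context. Write $B^{0,\hbar} = Y^\hbar + i Z^\hbar$ with $Y^\hbar$, $Z^\hbar$ self-adjoint, and set
$$ g_t^{r,\hbar} := \begin{pmatrix} e^{\half r X_t} & 0 \\ r B_t & e^{-\half r X_t} \end{pmatrix} \ , \qquad
   x_t^{0,\hbar} := \begin{pmatrix} \half X_t & 0 \\ Y_t + i Z_t & -\half X_t \end{pmatrix} \ . $$
In \cite{CC21}, $g^{r,\hbar}$ is paired with an upper triangular matrix made of the adjoints of the same entries, which adds no new moments. The radial parts are
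\begin{align}
\label{eq:defLambda}
 \Lambda_t^{r,\hbar} := \psi_r^{-1}(A_t) - \hbar \ , \quad \text{where} \quad
 A_t := \psi_r(X_t - \hbar) + \kappa \, B_t^\dagger B_t \geq 0 \ ,
\end{align}
and $\Lambda^{\infty,\hbar} := \Pc X^\hbar$. For $0<r<\infty$, Eq.~\eqref{eq:defLambda} reads
\begin{align}
\label{eq:coshLambda}
 \cosh\big( r (\Lambda_t + \hbar) \big) = \cosh\big( r (X_t - \hbar) \big) + \half \kappa r^2 B_t^\dagger B_t \ .
\end{align}
If $\hbar>0$, the right-hand side is $\kappa$ times the image of the Casimir element $C^{r,\hbar}$ of \cite{CC21}, so this is the definition given there. If $\hbar=0$, it is the formula for the radial part of Bougerol and Jeulin.

\subsection{Main result}
Apart from the estimate \eqref{eq:rate}, the following statement is the Main Theorem of \cite{CC21}, with each arrow spelled out.

\begin{thm}[Main Theorem]
\label{thm:main}
The arrows of the diagram
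\begin{equation}
\label{eq:diagram}
\begin{tikzcd}[column sep=huge]
\Lambda^{\infty,\hbar} = \Pc X^\hbar \arrow{r}{\hbar \to 0}
& \Lambda^{\infty,0} = \Pc X \\
\left( g^{r,\hbar}, \Lambda^{r,\hbar} \right)
  \arrow{u}{r \to \infty} \arrow{d}[swap]{r \to 0} \arrow{r}{\hbar \to 0}
& \left( g^{r,0}, \Lambda^{r,0} \right)
  \arrow{u}[swap]{r \to \infty} \arrow{d}{r \to 0} \\
\left( x^{0,\hbar}, \Lambda^{0,\hbar} \right) \arrow{r}{\hbar \to 0}
& \left( x^{0,0}, \sqrt{X^2+Y^2+Z^2} \right)
\end{tikzcd}
\end{equation}
are convergences in moments of processes indexed by $t \in \R_+$. More precisely:
\begin{enumerate}
\item[(i)] As $\hbar \to 0$, the families $\left( X^\hbar, B^{r,\hbar}, g^{r,\hbar}, \Lambda^{r,\hbar} \right)$, for fixed $r \in [0,\infty)$, and $\left( X^\hbar, \Lambda^{\infty,\hbar} \right)$ converge to the same families at $\hbar=0$.
\item[(ii)] For every $\hbar \geq 0$, $\left( \frac1r (g^{r,\hbar} - \Id), \Lambda^{r,\hbar} \right)$ converges to $\left( x^{0,\hbar}, \Lambda^{0,\hbar} \right)$ as $r \to 0$.
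\item[(iii)] For every $\hbar \geq 0$, $\left( X^\hbar, \Lambda^{r,\hbar} \right)$ converges to $\left( X^\hbar, \Lambda^{\infty,\hbar} \right)$ as $r \to \infty$. For all $r>0$,
\begin{align}
\label{eq:rate}
 \big\| \Lambda_t^{r,\hbar} - \Lambda_t^{\infty,\hbar} \big\|_2^2
 \leq 2 \sqrt{3t + \hbar^2} \ \frac{1 + \log(2 + 4 r^2 t)}{r} \ .
\end{align}
\item[(iv)] For every $\hbar \geq 0$, the process $\Lambda^{r,\hbar}$ is commutative, and its law is the same for all $r \in [0,\infty]$.
\end{enumerate}
\end{thm}

\begin{rmk}[The lower left corner]
Averaging the two expressions of $A_t$ in \eqref{eq:twoCasimirs} below gives
$$ \Lambda_t^{0,\hbar} = \sqrt{\hbar^2 + X_t^2 + Y_t^2 + Z_t^2} - \hbar \ . $$
The diagram in the arXiv version of \cite{CC21} displays $( \half \hbar^2 + X_t^2 + Y_t^2 + Z_t^2 )^{1/2}$ instead. That normalization has to be corrected for (ii) and (iv) to hold: it equals $\hbar/\sqrt{2}$ at $t=0$, whereas $\Lambda_0^{r,\hbar} = 0$ for all $r>0$. The two operators differ by at most $\hbar$ in operator norm, so the bottom arrow holds for either of them.
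\end{rmk}

\subsection{Structure of the paper}
In Section \ref{section:paths}, we write the walk in the basis which diagonalizes $X^\hbar$. Its vectors are indexed by paths, and taking a diagonal matrix entry plays the role of conditioning on $X$. Such a conditioning appears in \cite[Section 5.1]{CC21} for the classical limit $r \to \infty$. We use it for $\hbar>0$ as well.

Section \ref{section:semiclassical} treats the three horizontal arrows at once. Given the path, the count of pairings from \cite{GW78} shows that $B$ is asymptotically Gaussian. On bounded paths, $A_t$ is then asymptotically a positive quadratic expression in a Gaussian variable of bounded variance, and the method of moments applies again.

Section \ref{section:curvature} contains the proofs of (ii), (iii) and (iv). For $r \to \infty$, we only show that $\Lambda^{r,\hbar}_t$ cannot exceed $(\Pc X^\hbar)_t$ by much. An identity between second moments does the rest.

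\section{The walk in the basis of paths}
\label{section:paths}

Each assertion involves finitely many times. We therefore fix $T>0$, take all times in $[0,T]$ and, for $\hbar>0$, work on $(\C^2)^{\otimes N}$ with $N = \lfloor T/\hbar^2 \rfloor$.

\subsection{Reversing jumps}
We label the basis vector $e_{\varepsilon_1} \otimes \dots \otimes e_{\varepsilon_N}$ by the path $\gamma_t = \hbar \sum_{k \leq t/\hbar^2} \varepsilon_k$ and denote it by $e_\gamma$. Then $X_t e_\gamma = \gamma_t e_\gamma$, and any functional $\varphi$ of the path defines a diagonal operator $\varphi(X) e_\gamma := \varphi(\gamma) e_\gamma$. If $\gamma$ is chosen uniformly among the $2^N$ paths, it is a rescaled simple random walk, and every matrix $a$ satisfies
\begin{align}
\label{eq:trace}
 \tau(a) = \E \langle e_\gamma, a \, e_\gamma \rangle \ .
\end{align}

Let $J_+(\gamma)$ and $J_-(\gamma)$ be the sets of times at which $\gamma$ jumps up and down. Let $\gamma^{[u]}$ be the path obtained by reversing the jump at time $u$ and keeping the other jumps. For any right-continuous path with left limits, define the weight
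$$ w_t(\gamma, u) := \1_{\{u \leq t\}} \, e^{\half r \left( \gamma_t - \gamma_u - \gamma_{u-} \right)}
   \ \leq \ e^{\frac32 r |\gamma|_T} \ . $$

\begin{lemma}
\label{lemma:B}
If $\hbar>0$, then
\begin{align}
\label{eq:Bquantum}
\begin{aligned}
 B_t \, e_\gamma & = 2 \hbar \sqrt{\kappa} \sum_{u \in J_+(\gamma)} w_t(\gamma,u) \, e_{\gamma^{[u]}} \ , \\
 B_t^\dagger \, e_\gamma & = 2 \hbar \sqrt{\kappa} \sum_{u \in J_-(\gamma)} w_t(\gamma,u) \, e_{\gamma^{[u]}} \ .
\end{aligned}
\end{align}
If $\hbar=0$, then given $X = \gamma$, the process $B$ is centered complex Gaussian. Writing $\E_\gamma$ for the conditional expectation,
\begin{align}
\label{eq:Bclassical}
 \E_\gamma\left( B_s B_t \right) = 0 \ , \qquad
 \E_\gamma\left( B_s \overline{B_t} \right) = 2 \int_0^T w_s(\gamma,u) \, w_t(\gamma,u) \, du \ .
\end{align}
\end{lemma}
\begin{proof}
Iterating \eqref{eq:coproduct}, with every factor acting through $\rho$, gives
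\begin{align}
\label{eq:iterated}
 M_n(F) = \sum_{k=1}^n \big( e^{-\half rH} \big)^{\otimes (k-1)} \otimes F \otimes \big( e^{\half rH} \big)^{\otimes (n-k)} \ .
\end{align}
By \eqref{eq:rho}, this is the formula for $B_t$, with $u = k\hbar^2$. The formula for $B_t^\dagger$ follows because $w_t(\gamma^{[u]},u) = w_t(\gamma,u)$. For $\hbar=0$, the pair $(Y,Z)$ is independent of $X$. Given $X=\gamma$, $B_t$ is thus the Wiener integral of $w_t(\gamma, \cdot)$ against $Y+iZ$.
\end{proof}

\subsection{The Casimir operator}
The next lemma is the usual lowest weight argument. It is all the representation theory that we need.

\begin{lemma}
\label{lemma:Casimir}
Let $\hbar>0$. The matrices $\Lambda_t^{r,\hbar}$, $t \in [0,T]$, depend continuously on $r \in [0,\infty)$. For each such $r$, they commute with each other and their eigenvalues lie in $\hbar\Z$.
\end{lemma}
\begin{proof}
Continuity is clear from \eqref{eq:Bquantum} and \eqref{eq:defLambda}. Since
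$$ \psi_r(y+\hbar) - \psi_r(y-\hbar) = 4 \kappa \hbar \, \frac{\sinh(ry)}{r} \ , $$
the last relation in \eqref{eq:relations} gives
\begin{align}
\label{eq:twoCasimirs}
 A_t = \psi_r(X_t - \hbar) + \kappa \, B_t^\dagger B_t = \psi_r(X_t + \hbar) + \kappa \, B_t B_t^\dagger \ .
\end{align}
The second relation gives $B_t X_t = (X_t + 2\hbar) B_t$. Multiply the first expression in \eqref{eq:twoCasimirs} by $B_t$ on the left, and the second one by $B_t$ on the right. The results agree, so $A_t$ commutes with $B_t$, hence with $B_t^\dagger$. It also commutes with $X_t$, because $B_t^\dagger B_t$ does.

Let $s \leq t$. By \eqref{eq:iterated}, $B_t = B_s \, e^{\half r (X_t - X_s)} + e^{-\half r X_s} B'$, where $X_t - X_s$ and $B'$ only act on the tensor factors of index larger than $s/\hbar^2$. Therefore $A_s$ commutes with $X_t$, $B_t$ and $B_t^\dagger$. It follows that $A_s$ commutes with $A_t$, and $\Lambda_s$ with $\Lambda_t$.

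Finally, an eigenspace of $A_t$ is stable under $X_t$ and $B_t$. In it, choose an eigenvector $v$ of $X_t$ with the smallest possible eigenvalue $m \in \hbar\Z$. Then $B_t v = 0$, so $A_t v = \psi_r(m-\hbar) v$. On this eigenspace, $\Lambda_t = |m - \hbar| - \hbar \in \hbar\Z$.
\end{proof}

\section{Semi-classical limits: Proof of Main Theorem \ref{thm:main} (i)}
\label{section:semiclassical}

In this section $r \in [0,\infty)$ is fixed and $\hbar \in [0,1]$. Constants may depend on $r$, on $T$ and on the product of variables under study, but not on $\hbar$.

Call a real measurable functional $\varphi$ \emph{admissible} if $|\varphi(\gamma)| \ll e^{c|\gamma|_T}$ for some $c$, and if $\varphi$ is continuous for $|\cdot|_T$ at almost every Brownian path. The examples we need are
$$ \gamma_t \ , \qquad e^{\pm \half r \gamma_t} \ , \qquad (\Pc\gamma)_t \ , \qquad \1_{\{|\gamma|_T \leq R\}} \ . $$
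The last one is admissible because the Brownian supremum $|X|_T$ has no atoms. A \emph{word} is a finite product of letters of the form $B_t$, $B_t^\dagger$ or $\varphi(X)$, with $\varphi$ admissible. A word $W$ has a value $W^\hbar$ for each $\hbar \in [0,1]$.

\subsection{Counting pairings}

\begin{proposition}
\label{prop:words}
For every word $W$, $\tau(W^\hbar)$ is bounded for $\hbar \in [0,1]$ and tends to $\E(W^0)$ as $\hbar \to 0$.
\end{proposition}
\begin{proof}
Suppose that $W$ has $p$ letters of type $B$ or $B^\dagger$. Number them in the order in which they act, and let $t_1, \dots, t_p$ be their times.

\smallskip
{\bf Step 1: Expansion.} By \eqref{eq:Bquantum}, $\langle e_\gamma, W^\hbar e_\gamma \rangle$ is a sum over the tuples $(u_1, \dots, u_p)$ of times at which these letters reverse a jump. A non-zero term is $(2\hbar\sqrt{\kappa})^p$ times a product of factors $w_{t_i}(\gamma',u_i)$ and $\varphi(\gamma')$, where $\gamma'$ is the path on which the letter acts. Each reversal moves the path by $2\hbar$, so
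\begin{align}
\label{eq:close}
 |\gamma' - \gamma|_T \leq 2p\hbar \ .
\end{align}
Hence every term is $\Oc\big( \hbar^p e^{c|\gamma|_T} \big)$ for some $c$.

To come back to $\gamma$, each jump must be reversed an even number of times. So the sum vanishes if $p$ is odd, and otherwise only involves tuples with at most $p/2$ distinct entries. There are $\Oc(\hbar^{-2j})$ tuples with $j$ distinct entries. Consequently, uniformly in $\gamma$,
\begin{align}
\label{eq:domination}
 \left| \langle e_\gamma, W^\hbar e_\gamma \rangle \right| \ll e^{c|\gamma|_T} \ ,
\end{align}
and the tuples with fewer than $p/2$ distinct entries contribute $\Oc\big( \hbar^2 e^{c|\gamma|_T} \big)$.

\smallskip
{\bf Step 2: The limit for a given path.} Let $\gamma^\hbar$ be paths of the walk which converge uniformly to a continuous path $\gamma$, at which the functionals in $W$ are continuous. We claim that
\begin{align}
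\label{eq:quenched}
 \langle e_{\gamma^\hbar}, W^\hbar e_{\gamma^\hbar} \rangle \ \overset{\hbar \to 0}{\longrightarrow} \ \E_\gamma\left( W^0 \right) \ .
\end{align}
Both sides vanish if $p$ is odd. If $p$ is even, Step 1 allows us to keep only the tuples in which each entry occurs exactly twice. We group them according to the pairing of $\{1, \dots, p\}$ which they define. For a pair $i<j$, the jump at time $u = u_i = u_j$ is reversed by letter $i$ and restored by letter $j$. This is possible in exactly two cases: the letters have types $(B, B^\dagger)$ and $u \in J_+(\gamma^\hbar)$, or they have types $(B^\dagger, B)$ and $u \in J_-(\gamma^\hbar)$.

Fix a pairing in which each pair contains both types. By \eqref{eq:close}, replacing $\gamma'$ with the limit path $\gamma$ changes each factor $w_{t_i}(\gamma',u_i)$ or $\varphi(\gamma')$ by $o(1)$, uniformly in the tuple. As there are $\Oc(\hbar^{-p})$ tuples, the sum changes by $o(1)$. Next, allow different pairs to use the same time, which adds $\Oc(\hbar^2)$. The sum now factorizes. It is the product of the values $\varphi(\gamma)$ and of one factor for each pair, namely
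$$ 2\kappa \int_0^T w_{t_i}(\gamma,u) \, w_{t_j}(\gamma,u) \, \mu_\pm^\hbar(du) \ ,
   \qquad \text{where} \quad
   \mu_\pm^\hbar := 2\hbar^2 \sum_{u \in J_\pm(\gamma^\hbar)} \delta_u \ . $$
Both measures $\mu_\pm^\hbar$ converge weakly to the Lebesgue measure on $[0,T]$, because
$$ \mu_\pm^\hbar\left( [0,s] \right) = \hbar^2 \lfloor s/\hbar^2 \rfloor \pm \hbar \, \gamma_s^\hbar \ \longrightarrow \ s \ . $$
The integrand is bounded and has at most one discontinuity. Whatever the sign, the factor thus tends to the covariance $\E_\gamma\big( B_{t_i} \overline{B_{t_j}} \big)$ of \eqref{eq:Bclassical}. Two letters of the same type have zero covariance. Summing over pairings, we obtain Wick's formula (A3) for $\E_\gamma(W^0)$, which proves \eqref{eq:quenched}.

\smallskip
{\bf Step 3: Averaging.} Along any sequence $\hbar \to 0$, use (A2) to realize the random walks $\gamma^\hbar$ so that they converge uniformly to a Brownian motion, almost surely. Then \eqref{eq:quenched} holds almost surely. By \eqref{eq:domination} and \eqref{eq:Doob}, its left-hand side is bounded in $L^2$ for $\hbar \in (0,1]$. We may therefore take expectations, and \eqref{eq:trace} gives the result.
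\end{proof}

\subsection{Adding the radial part}
Proposition \ref{prop:words} covers all the moments in (i), except those containing $\Lambda^{r,\hbar}$ with $r$ finite. The following statement therefore completes the proof of (i).

\begin{proposition}
\label{prop:radial}
Proposition \ref{prop:words} remains true if words may also contain the letters $\Lambda_t = \Lambda_t^{r,\hbar}$, $t \in [0,T]$.
\end{proposition}
\begin{proof}
Write $f = \psi_r^{-1}$, so that $\Lambda_t = f(A_t) - \hbar$ and $0 \leq f(y) \leq \sqrt{y}$. The variable $A_t$ is a linear combination of fixed words, with coefficients continuous in $\hbar$. Since $\| f(A_t) \|_{2k}^{2k} \leq \tau(A_t^k)$, Proposition \ref{prop:words} shows that all letters, old and new, are bounded in every $L^p$, $p<\infty$, uniformly in $\hbar$. By H\"older's inequality (A1), so are their products.

\smallskip
{\bf Step 1: Approximation.} Fix $t$ and $\varepsilon>0$. We look for a cutoff $\Pi = \1_{\{|X|_T \leq R\}}$ and a polynomial $Q$ such that
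\begin{align}
\label{eq:approx}
 \left\| f(A_t) - Q(A_t) \Pi \right\|_2 \leq \varepsilon
 \qquad \text{for all small enough } \hbar \geq 0 \ .
\end{align}
Define a positive measure $\nu^\hbar$ on $\R_+$ by $\int \phi \, d\nu^\hbar := \tau\left( \Pi \, \phi(A_t) \, \Pi \right)$. The difference in \eqref{eq:approx} is $f(A_t)(1-\Pi) + (f-Q)(A_t)\Pi$, so its norm is at most
$$ \| f(A_t) \|_4 \ \tau(1-\Pi)^{1/4} + \| f - Q \|_{L^2(\nu^\hbar)} \ . $$
By \eqref{eq:Doob}, we can fix $R$ so that the first term is at most $\varepsilon/2$ for all $\hbar$.

By Proposition \ref{prop:words}, the moments of $\nu^\hbar$ converge to those of $\nu^0$. Moreover $\nu^0$ has an exponential moment. Indeed, given $X = \gamma$ with $|\gamma|_T \leq R$, we have $A_t \leq \psi_r(R) + |B_t|^2$, where $B_t$ is centered Gaussian with variance at most $2Te^{3rR}$. By (A4), we can choose $Q$ with $\| f-Q \|_{L^2(\nu^0)} < \varepsilon/2$, and then $\| f-Q \|_{L^2(\nu^\hbar)} \to \| f-Q \|_{L^2(\nu^0)}$. This gives \eqref{eq:approx}.

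\smallskip
{\bf Step 2: Induction on the number of new letters.} Write $W = a \, \Lambda_t \, b$ and set $W' = a \left( Q(A_t)\Pi - \hbar \right) b$. This is a linear combination of words with one new letter fewer, with coefficients continuous in $\hbar$. By induction, $\tau(W')$ is continuous at $\hbar=0$. By \eqref{eq:replace} and \eqref{eq:approx},
$$ \left| \tau(W) - \tau(W') \right| \leq \varepsilon \, \|a\|_4 \|b\|_4 \ll \varepsilon $$
for all small enough $\hbar \geq 0$, with a constant which does not depend on $\varepsilon$. Hence $\tau(W)$ is continuous at $\hbar=0$ as well.
\end{proof}

\section{Varying the curvature: Proof of Main Theorem \ref{thm:main} (ii)--(iv)}
\label{section:curvature}

\subsection{The law of the radial part for finite \texorpdfstring{$r$}{r}}
\label{subsection:law}
Let $\hbar>0$. By Lemma \ref{lemma:Casimir}, a joint moment
$$ \tau\left( \Lambda_{t_1}^{r,\hbar} \cdots \Lambda_{t_p}^{r,\hbar} \right) $$
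is a continuous function of $r \in [0,\infty)$ with values in the discrete set $2^{-N} \hbar^p \Z$. It is therefore constant. The joint laws have finite support, so they do not depend on $r$ either. This is the familiar principle that integer invariants survive a deformation.

We pass to $\hbar=0$ by taking the limit, an idea from \cite[Section 5.4]{CC21}. By (i), the joint moments of $\Lambda^{r,0}$ are those of $\Lambda^{0,0} = \sqrt{X^2+Y^2+Z^2}$. The latter process has exponential moments, so the two have the same law by (A4). This proves (iv) for $r<\infty$.

\subsection{The flat limit}
For $\hbar>0$, (ii) is a convergence of matrices of fixed size, which follows from \eqref{eq:Bquantum} and Lemma \ref{lemma:Casimir}.

Let $\hbar=0$. Given $X$, the variable $B_t^{r,0} - B_t^{0,0}$ is centered complex Gaussian with variance $2\int_0^t \left( w_t(X,u) - 1 \right)^2 du$. By \eqref{eq:Doob} and dominated convergence, it tends to $0$ in every $L^p$ as $r \to 0$. Likewise $\frac1r \big( e^{\pm \half r X_t} - 1 \big) \to \pm \half X_t$ in every $L^p$. Since $\Lambda_t^{r,0}$ is a continuous function of $\big( r, X_t, B_t^{r,0} \big)$, it tends to $\Lambda_t^{0,0}$ in probability. Its law is fixed and has all moments, so this convergence also holds in every $L^p$. This proves (ii).

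\subsection{A second moment}

\begin{lemma}
\label{lemma:secondMoment}
For all $\hbar \geq 0$ and $r \in [0,\infty)$,
$$ \big\| \Lambda_t^{r,\hbar} + \hbar \big\|_2^2 = \big\| \Lambda_t^{\infty,\hbar} + \hbar \big\|_2^2 \leq 3t + \hbar^2 \ . $$
\end{lemma}
\begin{proof}
By (i), it suffices to treat $\hbar>0$. We show that both squared norms equal $(3n+1)\hbar^2$, where $n = \lfloor t/\hbar^2 \rfloor$.

For the first one, Section \ref{subsection:law} allows us to take $r=0$. Then $\langle e_\gamma, B_t^\dagger B_t e_\gamma \rangle$ is $4\hbar^2$ times the number of upward jumps up to time $t$, so
$$ \tau\left( (\Lambda_t + \hbar)^2 \right)
 = \tau\left( (X_t - \hbar)^2 \right) + \tau\big( B_t^\dagger B_t \big)
 = (n+1)\hbar^2 + 2n\hbar^2 \ . $$

For the second one, we use the reflected walk from the discrete form of L\'evy's theorem (see \cite{S83}). Let $S$ be a simple random walk with steps $\varepsilon_k$, and set
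$$ U_n := \half + S_n - \min_{0 \leq k \leq n} S_k \ , \qquad V_n := \half - \min_{0 \leq k \leq n} S_k \ . $$
We have $U_{n+1} = |U_n + \varepsilon_{n+1}|$, hence $\E(U_n^2) = n + \frac14$. Replacing $S$ with the simple random walk $(S_{n-k} - S_n)_{0 \leq k \leq n}$ turns $V_n$ into $U_n$, so $\E(V_n^2) = n + \frac14$ too. Since $U_n + V_n = (\Pc S)_n + 1$ and $U_n - V_n = S_n$,
\[
 \E\left( \left( (\Pc S)_n + 1 \right)^2 \right) = 2\,\E(U_n^2) + 2\,\E(V_n^2) - \E(S_n^2) = 3n+1 \ . \qedhere
\]
\end{proof}

\subsection{The infinite curvature limit}
We now combine Lemma \ref{lemma:secondMoment} with a one-sided bound. O'Donnell and Wright \cite[Section 3]{OW16} use a similar combination in a different problem, the estimation of the spectrum of a quantum state. Fix $r>0$ and $t$.

\smallskip
{\bf Step 1: A coupling.} For $\hbar>0$, choose a path $\gamma$ uniformly. Given $\gamma$, draw $\xi \geq 0$ from the spectral measure of $\Lambda_t^{r,\hbar} + \hbar$ in the vector $e_\gamma$. In other words,
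$$ \E\left( \phi(\xi) \mid \gamma \right) = \big\langle e_\gamma, \phi\big( \Lambda_t^{r,\hbar} + \hbar \big) e_\gamma \big\rangle $$
for every function $\phi$. For $\hbar=0$, simply take $\gamma = X$ and $\xi = \Lambda_t^{r,0}$. In both cases, let $\eta := (\Pc\gamma)_t + \hbar$. For matrices, $(\xi,\eta)$ is the coupling of two spectra used by Hoffman and Wielandt \cite{HW53}. We have
\begin{align}
\label{eq:coupling}
 \big\| \Lambda_t^{r,\hbar} - \Lambda_t^{\infty,\hbar} \big\|_2^2 = \E\left( (\xi-\eta)^2 \right) \ , \qquad
 \E(\xi^2) = \E(\eta^2) \leq 3t + \hbar^2 \ .
\end{align}
Indeed, if $\hbar>0$, the vector $\big( \Lambda_t^{r,\hbar} - \Lambda_t^{\infty,\hbar} \big) e_\gamma = \big( \Lambda_t^{r,\hbar} + \hbar - \eta \big) e_\gamma$ has squared norm $\E\left( (\xi-\eta)^2 \mid \gamma \right)$, and \eqref{eq:trace} gives the first identity. The second assertion is Lemma \ref{lemma:secondMoment}.

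\smallskip
{\bf Step 2: The upper bound.} By \eqref{eq:coshLambda} and Lemma \ref{lemma:B},
$$ \E\left( \cosh(r\xi) \mid \gamma \right) = \cosh\big( r(\gamma_t - \hbar) \big) +
   \begin{cases}
   2 r^2 \kappa^2 \hbar^2 \sum_{u \in J_+(\gamma)} w_t(\gamma,u)^2 & \text{if } \hbar>0 \ , \\[2pt]
   r^2 \int_0^t w_t(\gamma,u)^2 \, du & \text{if } \hbar=0 \ .
   \end{cases} $$
In both cases, the times $u \leq t$ which occur satisfy $\gamma_u = \gamma_{u-} + \hbar$, so
$$ w_t(\gamma,u)^2 = e^{r\left( \gamma_t - 2\gamma_{u-} - \hbar \right)} \leq e^{r(\eta - 2\hbar)} \leq \kappa^{-2} e^{r\eta} \ . $$
The sum has at most $t/\hbar^2$ non-zero terms. Also $|\gamma_t - \hbar| \leq \eta$, because $|\gamma_t| \leq (\Pc\gamma)_t$. Therefore $\E\left( \cosh(r\xi) \mid \gamma \right) \leq (1 + 2r^2t) \, e^{r\eta}$, and
\begin{align}
\label{eq:oneSided}
 \E\big( e^{r(\xi-\eta)} \big) \leq e^{\ell} \ , \qquad \text{where} \quad \ell := \log(2 + 4r^2t) \ .
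\end{align}

\smallskip
{\bf Step 3: Conclusion.} Since $(y_+)^2 \leq e^y$ for all real $y$, Eq.~\eqref{eq:oneSided} shows that $\left( r(\xi-\eta) - \ell \right)_+$ has $L^2$ norm at most $1$. Hence $\| (\xi-\eta)_+ \|_2 \leq (1+\ell)/r$. As $\E(\xi^2) = \E(\eta^2)$ and $\xi \geq 0$,
$$ \E\left( (\xi-\eta)^2 \right) = 2 \, \E\left( \xi (\xi-\eta) \right)
   \leq 2 \, \|\xi\|_2 \, \| (\xi-\eta)_+ \|_2
   \leq 2 \sqrt{3t+\hbar^2} \ \frac{1+\ell}{r} \ . $$
By \eqref{eq:coupling}, this is the estimate \eqref{eq:rate}.

The $L^p$ norms of $\Lambda_t^{r,\hbar}$ do not depend on $r<\infty$. By (A1), convergence in $L^2$ thus gives convergence in moments, jointly with $X^\hbar$, which is (iii). In particular $\Lambda^{\infty,\hbar}$ has the same joint moments as $\Lambda^{0,\hbar}$, hence the same law by (A4). This is the remaining case $r=\infty$ of (iv), and the Main Theorem is proved. \qed

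\begin{rmk}
At $\hbar=0$, comparing $r=0$ with $r=\infty$ in (iv) reproves the Brownian statement of Theorem \ref{thm:Pitman}. At $\hbar>0$, (iv) identifies the common law of the radial parts as that of $\Pc X^\hbar$, the rescaled chain of the same theorem.
\end{rmk}

\begin{rmk}
The bound \eqref{eq:rate} and the $L^p$ bounds on $\Lambda_t^{r,\hbar}$ are uniform in $\hbar \leq 1$. Hence $\left( X^\hbar, \Lambda^{r,\hbar} \right)$ converges in moments to $(X, \Pc X)$ when $r \to \infty$ and $\hbar \to 0$ simultaneously, at any relative speed. This includes the regime $r\hbar \to 0$, in which the usual Drinfeld--Jimbo parameter $e^{-r\hbar}$ tends to $1$ and not to the crystal value $0$.
\end{rmk}

\appendix

\section{Textbook results used in the proof}
\label{appendix:tools}

\noindent {\bf (A1) H\"older's inequality} \cite[Chapter IV]{Bh97}. For matrices as for classical variables, $|\tau(a)| \leq \|a\|_1$, and $\|ab\|_p \leq \|a\|_{p'} \|b\|_{p''}$ whenever $\frac1p = \frac1{p'} + \frac1{p''} \leq 1$. In particular,
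\begin{align}
\label{eq:replace}
 \left| \tau(a \, z \, b) - \tau(a \, z' \, b) \right| \leq \|a\|_4 \, \|b\|_4 \, \|z - z'\|_2 \ .
\end{align}
Replacing the factors of a product one at a time, we see that convergence in $L^2$, together with bounds in every $L^p$, $p<\infty$, implies convergence in moments.

\medskip

\noindent {\bf (A2) The theorems of Donsker, Skorokhod and Doob} (see \cite[Sections 6 and 14]{Bi99} for the first two). Let $\gamma^\hbar$ be distributed as $\big( \hbar S_{\lfloor t/\hbar^2 \rfloor} \big)_{t \leq T}$, where $S$ is a simple random walk, and let $\gamma^0$ be a Brownian motion. Along any sequence $\hbar \to 0$, these processes can be defined on one probability space so that $|\gamma^\hbar - \gamma^0|_T \to 0$ almost surely. For all $\hbar \geq 0$ and $c>0$, Doob's $L^2$ inequality applied to the submartingales $e^{\pm c\gamma^\hbar/2}$ gives
\begin{align}
\label{eq:Doob}
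 \E\big( e^{c|\gamma^\hbar|_T} \big) \leq 8 \, \E\big( e^{c\gamma_T^\hbar} \big) \leq 8 \, e^{\half c^2 T} \ .
\end{align}

\medskip

\noindent {\bf (A3) Wick's formula} \cite[Chapter 1]{J97}. If $G_1, \dots, G_p$ are centered and jointly Gaussian, real or complex, then $\E(G_1 \cdots G_p)$ is the sum over all pairings of $\{1, \dots, p\}$ of the product of $\E(G_i G_j)$ over the pairs $\{i,j\}$.

\medskip

\noindent {\bf (A4) The method of moments} (\cite[Section 30]{Bi95} and \cite[Chapter 2]{A65}). Let $\nu$ be a finite positive measure on $\R^d$ with $\int e^{\delta|y|} \, \nu(dy) < \infty$ for some $\delta>0$. Then $\nu$ is determined by its moments. Suppose now that $d=1$. Then polynomials are dense in $L^2(\nu)$. Moreover, if the moments of positive measures $\nu_n$ converge to those of $\nu$, then $\int \phi \, d\nu_n \to \int \phi \, d\nu$ for every continuous $\phi$ of polynomial growth.

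\end{document}
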